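\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Large deviations in continuous time at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a continuous-time algorithm for the large deviation functions of exclusion processes and prove that its cost is polynomial in the number of sites and in the inverse accuracy. It uses neither a time step nor a population of clones. It covers every current of the symmetric exclusion process, on any graph, open or closed, at any bias.

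On the ring, we prove that the Markovian versions of the cloning algorithm of Lecomte and Tailleur~\cite{LT} need exponentially many clones for the same task, at every non-zero bias. We also show that the condition under which our method works is sharp: beyond it, the problem is NP-hard on general graphs.
\end{abstract}

\section{Introduction}

Far from equilibrium, the role of a free energy is taken by the large deviation function of a time-integrated observable $A$, such as a particle current:
\begin{equation}\label{eq:psi}
 \psi_A(s)=\lim_{t\to\infty}\frac1t\ln\left\langle \ee^{-sA}\right\rangle .
\end{equation}
For exclusion processes it is known in integrable cases and in hydrodynamic limits~\cite{ADLW,ABDS}. A finite or disordered system in more than one dimension usually has to be treated numerically.

The standard tool is the cloning algorithm of Giardin\`a, Kurchan and Peliti~\cite{GKP}, which Lecomte and Tailleur~\cite{LT} freed from time discretisation. With $\NN$ clones, its systematic error is of order $1/\NN$ and its random error of order $1/\sqrt\NN$~\cite{Rousset,NGL}. Angeli, Grosskinsky and Johansen~\cite{AGJ} proved this for continuous-time cloning, with constants whose dependence on the number $L$ of sites is not controlled. Experience with Diffusion Monte Carlo suggests an exponential growth~\cite{Nemec}. Guiding forces~\cite{NBJL,RCL} and variational methods~\cite{BG,CT} often help greatly, but their accuracy depends on the quality of an ansatz.

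Polynomial guarantees have come from another field, approximate counting. They were obtained for quantum XY models~\cite{BrGo,RT} and, very recently, for common bases of two matroids~\cite{OAI,CL}. The closest work to ours is that of Chen and Liu~\cite{CL}, who approximate coefficients of products of log-concave polynomials in $n$ variables with $\widetilde O(n^{13})$ operations, and thereby treat the six-vertex and Heisenberg models. Related results concern fermions~\cite{RTPZ} and the principal eigenvalues of stability-preserving generators~\cite{Wei}. Since symmetric exclusion preserves stability~\cite{BBL}, one could slice time and apply~\cite{CL} to obtain a polynomial scheme for~\eqref{eq:psi}. This brings back the time step $dt$ that~\cite{LT} removed, with a cost bound that diverges as $dt\to0$.

\medskip
Here we prove a polynomial bound for an algorithm that works directly in continuous time. Its only move is to add or remove one point of a space-time point process. Section~\ref{sec:algo} describes it and states the guarantee. Section~\ref{sec:ex} treats three cases: the symmetric process on a ring, where we prove that cloning has exponential cost; the open symmetric process, where our bound has exponent $7$ in place of $13$; and the asymmetric process, where the problem becomes NP-hard. The longer proofs are in the appendices. All results are analytical, and no simulations are reported.

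\section{Formalism and Algorithm}\label{sec:algo}

\subsection{Exclusion processes on a graph}

Each of the $L$ sites of a connected graph carries an occupation number $n_i\in\{0,1\}$. Along each edge, a particle jumps from $i$ to an empty site $j$ at rate $p_{ij}>0$. The system is either \emph{closed}, with $1\le N<L$ particles, or \emph{open}, in which case some sites exchange particles with reservoirs, at positive rates in both directions.

Every transition adds to $A$ an amount $\alpha$ which depends only on the edge or reservoir used and on the direction. The corresponding biased rate is the original one times $\ee^{-s\alpha}$; for a jump we write $w_{ij}=p_{ij}\ee^{-s\alpha_{ij}}$. Let $\Omega\ge2$ be such that all rates, biased or not, lie in $[1/\Omega,\Omega]$.

\subsection{Large deviation functions}

Let $\WW$ be the matrix whose entry $\WW_{\C'\C}$ is the biased rate of $\C\to\C'$, and whose diagonal is minus the unbiased escape rate. Then $\psi_A(s)$ is the largest eigenvalue of $\WW$, taken in the $N$-particle sector if the system is closed~\cite{LT}. To each edge we attach the number
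\begin{equation}
 \Delta_{ij}=\frac{p_{ij}+p_{ji}}{2\sqrt{w_{ij}w_{ji}}}.
\end{equation}

\begin{theorem}\label{th:main}
Suppose that $\Delta_{ij}\le1$ on every edge, and let $0<\eps<1$. With probability at least $3/4$, the algorithm below returns $\psi_A(s)$ to within $\eps$ after a number of operations polynomial in $L$, $\Omega$ and $1/\eps$.
\end{theorem}

Real arithmetic, elementary functions and uniform random numbers count as one operation each. For symmetric rates and any current ($\alpha_{ji}=-\alpha_{ij}$) one has $\Delta_{ij}=1$ for all $s$. For symmetric rates and the activity ($\alpha=1$) one has $\Delta_{ij}=\ee^{s}$, so all $s\le0$ are covered.

We first relax particle conservation by letting every site flip at a small rate $0<\gamma\le1$. Since $\WW$ is not symmetric, its eigenvalue may be very sensitive to such a change. We compensate with a potential $\phi_i$ and a chemical potential $\mu$, and set
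\begin{equation}\label{eq:H}
 H=\ee^{-\phi\cdot n}\,\WW\,\ee^{\phi\cdot n}+\mu\Big(\sum_i n_i-N\Big)+\gamma\sum_i(\sigma_i^++\sigma_i^-).
\end{equation}
Here $\sigma_i^\pm$ creates or removes a particle, $H$ acts on all $2^L$ configurations, and $\mu=0$ for open systems. Let $\Lambda(\phi,\mu)$ be the largest eigenvalue of $H$. Appendix~\ref{app:var} shows that $\Lambda$ is convex and that
\begin{equation}\label{eq:var}
 \psi_A(s)\ \le\ \min_{\mathcal P}\Lambda\ \le\ \psi_A(s)+\gamma L .
\end{equation}
The polytope $\mathcal P$ is defined by $|\mu|\le2\|\WW\|$, by $|\phi_i-\phi_j|\le h$ on edges, and by $|\phi_i|\le h$ at the reservoirs (at one chosen site if the system is closed). We denote by $\|\cdot\|$ the largest absolute row sum, or any polynomial upper bound on it, and
\[
 \ee^h=\Omega\,(2R_0)^3/\gamma^2,\qquad R_0=(1+2L)\|\WW\|+L .
\]
Formula~\eqref{eq:var} is an eigenvalue counterpart of the optimisation over fields in~\cite{CL}. It needs only one parameter per site, whatever the length of the histories.

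\subsection{A link algorithm}

We use the loop representation of quantum spin systems~\cite{Toth,AN,Ueltschi}, which also underlies continuous-time loop Monte Carlo~\cite{BW}. On an edge $ij$, put $\kappa=\sqrt{w_{ij}w_{ji}}$, $z=w_{ij}\ee^{\phi_i-\phi_j}/\kappa$ and
\[
 \mathsf X=z\,\sigma_j^+\sigma_i^-+z^{-1}\sigma_i^+\sigma_j^-,\qquad \mathsf D=(n_i-n_j)^2 .
\]
Up to one-site terms, this edge contributes $\kappa(\mathsf X-\Delta\mathsf D)$ to $H$. With $K_\times=\mathsf X+1-\mathsf D$ and $K_==\mathsf X+\mathsf D$,
\[
 \mathsf X-\Delta\mathsf D=\tfrac{1+\Delta}2K_\times+\tfrac{1-\Delta}2K_=-\tfrac{1+\Delta}2 .
\]
For $\Delta\le1$ we therefore have
\begin{equation}
 H=\sum_iM_i+\sum_c\kappa_cK_c,\qquad \kappa_c\ge0 .
\end{equation}
The index $c$ specifies an edge and a type, $\times$ or $=$. Each $M_i$ is a $2\times2$ matrix with off-diagonal entries at least $\gamma$.

A \emph{link} is a pair $a=(c,t)$ with $t\in[0,T]$. We give links the measure $da=\kappa_c\,dt$, of total mass $m=T\sum_c\kappa_c$. Finite sets $\omega$ of links get the measure $d\omega=\sum_k da_1\cdots da_k/k!$. If $\one$ is the vector of ones, the Dyson expansion reads
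\begin{equation}\label{eq:Z}
 \ZZ=\langle\one|\ee^{TH}|\one\rangle=\int Z(\omega)\,d\omega .
\end{equation}
In $Z(\omega)$ the operators $K_c$ act at the times of the links, and the sites evolve independently with the $M_i$ in between.

The weight $Z(\omega)$ can be computed exactly. Indeed $K_\times$ exchanges the contents of two sites, with a factor $z^{\pm1}$ per particle, while $K_==(|10\rangle+z|01\rangle)(\langle10|+z^{-1}\langle01|)$ joins its two inputs together and its two outputs together. Space-time thus splits into disjoint strands, open or closed. Each contributes a matrix element or a trace of a product of $2\times2$ matrices, so $Z(\omega)$ costs $O(|\omega|+L)$ operations.

To sample $\nu(d\omega)=Z(\omega)\,d\omega/\ZZ$, we let $\omega$ evolve in an auxiliary time $\tau$:
\begin{enumerate}
\item[(1)] New links are proposed at rate $da$.
\item[(2)] Each existing link is proposed for removal at rate $1$.
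\item[(3)] A proposal $\omega\to\omega'$ is accepted with probability $\min\{1,Z(\omega')/Z(\omega)\}$.
\end{enumerate}
This dynamics is reversible for $\nu$. With $\nabla_ag=g(\omega)-g(\omega-a)$, its Dirichlet form is
\[
 \mathcal E(g)=\int\nu(d\omega)\sum_{a\in\omega}\min\Big\{1,\frac{Z(\omega-a)}{Z(\omega)}\Big\}(\nabla_ag)^2 .
\]

Let $R\ge2$ bound $L$, $T$, $1/\gamma$, $\sum_c\kappa_c$, every $\|K_c\|$, and $\sum_i\|M_i\|+\sum_c\kappa_c\|K_c\|$. Within a fixed distance of $\mathcal P$, one can take $R$ polynomial in $L,\Omega,T,1/\gamma$. Our central estimate, proved in Appendix~\ref{app:mix}, is that for all $0<\eta<1/2$ and all $g$ with values in $[0,1]$,
\begin{equation}\label{eq:wpi}
 \Var_\nu g\le C\,\mathcal E(g)+\eta,\qquad C=(R/\eta)^{O(1)} .
\end{equation}
This is a weak Poincar\'e inequality in the sense of~\cite{RW}. If $g_\tau$ denotes $g$ evolved by the dynamics, then $\partial_\tau\Var g_\tau=-2\mathcal E(g_\tau)$, whence $\Var g_\tau\le\eta+\ee^{-2\tau/C}$. By the Cauchy--Schwarz inequality, any initial law bounded by $\ee\,\nu$ is within $\ee\sqrt{2\eta}$ of $\nu$ in total variation at time $\tau_\eta=C\ln(1/\eta)$.

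\subsection{Thermodynamic integration}\label{sec:ti}

We obtain $\ZZ$ by switching the links on gradually, as in~\cite{JS}. Replace each $\kappa_c$ by $\beta\kappa_c$, with $0\le\beta\le1$. Appendix~\ref{app:ins} gives, with $P=4R^5$,
\begin{equation}\label{eq:two}
 0\le\partial_\beta\ln\ZZ(\beta)\le Pm,\qquad
 \Big|\frac1T\ln\ZZ(1)-\Lambda\Big|\le\frac{L\ln(4R^2)}T .
\end{equation}
Let $J=\lceil Pm\rceil$ and let $\nu_j$ be the law of the links at $\beta=j/J$. Then $\nu_0$ is concentrated on the empty set, $\nu_{j-1}\le\ee\,\nu_j$, and
\begin{equation}\label{eq:ti}
 \ln\ZZ(1)=\sum_i\ln\langle\one|\ee^{TM_i}|\one\rangle-\sum_{j=1}^J\ln\nu_j\big[(1-1/j)^{|\omega|}\big].
\end{equation}
Each average in~\eqref{eq:ti} is a ratio of successive values of $\ZZ$ and lies in $[1/\ee,1]$.

One run starts from the empty set and applies steps (1)--(3) for a time $\tau_\eta$ at $j=1,\dots,J$ in turn. After stage $j$ its law is within $J\ee\sqrt{2\eta}$ of $\nu_j$. By Hoeffding's inequality, $S$ independent runs give~\eqref{eq:ti} with error
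\begin{equation}\label{eq:err}
 O\Big(J^2\sqrt\eta+J\sqrt{S^{-1}\ln(J/\eta)}\Big),
\end{equation}
except with probability $\eta$. The number of links never exceeds the number of proposed births, so a run has polynomial mean cost. With~\eqref{eq:two}, we can thus evaluate $\Lambda$ to any inverse-polynomial accuracy in polynomial time.

It remains to minimise $\Lambda$. Being convex and bounded by $R$ near $\mathcal P$, it is Lipschitz with constant $O(R)$. Averaging it over a cube of side $\ell$ changes it by $O(R\ell\sqrt L)$. Each partial derivative of this average is $1/\ell$ times the mean difference of $\Lambda$ between two opposite faces, and we estimate it from two evaluations at random points. If the evaluations are clipped to $[-R,R]$ and have mean error $\eps'$, this estimate is bounded by $2R/\ell$ and has bias at most $2\eps'/\ell$.

On a convex set of diameter $d$, $k$ steps of averaged projected stochastic gradient descent, with gradient estimates of norm at most $G$, have mean error at most $dG/\sqrt k$~\cite{NJLS}. A bias adds at most $d$ times its norm. We take $\gamma=\eps/(2L)$ and choose $\ell$, $\eps'$ and $1/k$ inverse-polynomially small, in that order. Markov's inequality, a last evaluation of $\Lambda$ and~\eqref{eq:var} then prove Theorem~\ref{th:main}.

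\section{Three examples}\label{sec:ex}

\subsection{The Symmetric Exclusion Process on a ring}\label{sec:ring}

The first test case of~\cite{LT} is the total current $Q$ of $N=L/2$ particles with unit rates on a ring. Theorem~\ref{th:main} applies for every $s$, and no minimisation is needed. Convexity and translation invariance give $\phi=0$, and the symmetry combining reflection with particle-hole exchange gives $\mu=0$.

Let us compare with cloning. Each clone follows the biased rates $\ee^{\mp s}$, with generator $\LL$. It reproduces according to the difference between the biased and unbiased escape rates,
\[
 V(\C)=2(\cosh s-1)\,n_{\rm cl}(\C),
\]
where $n_{\rm cl}$ is the number of particle clusters. Write $\overline f$ for an average over the $\NN$ clones. We call \emph{cloning scheme} any Markov jump process on populations, with generator $\GG$, such that:
\begin{enumerate}
\item[(i)] $\GG\overline f=\overline{\LL f}+\overline{Vf}-\overline V\,\overline f$ for every $f$.
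\item[(ii)] An event involves at most $c_0$ clones, and leaves each of them within one particle jump of a configuration that one of them held. Each clone is involved in events at rate at most $c_0L$.
\end{enumerate}
Condition (i) is the consistency condition of~\cite{AGJ}. Both conditions hold for the schemes analysed there, which include cloning at jump times with a bounded number of copies, provided any constant subtracted from $V$ is $O(L)$. The original implementation of~\cite{LT} allows unboundedly many copies per event and is not literally of this form. The estimate of $\psi_Q$ is the time average of $\overline V$, and we set
\[
 \psi^{\rm cl}=\limsup_{t\to\infty}\frac1t\int_0^t\E\,\overline V\,dt',\qquad v_0=\frac{\cosh s-1}2 .
\]

\begin{theorem}\label{th:clone}
Fix $s\ne0$ and $c_0$. For any sequence of cloning schemes with $\ln\NN=o(L)$,
\[
 \limsup_{L\to\infty}\frac{\psi^{\rm cl}}L\ \le\ v_0\ <\ \liminf_{L\to\infty}\frac{\psi_Q(s)}L .
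\]
Hence there is $c>0$ such that, for large $L$, any scheme with $\NN\le\ee^{cL}$ has a systematic error of at least $cL$.
\end{theorem}

The proof is in Appendix~\ref{app:clone}. The value $v_0$ is what a single clone gives with no selection at all. To leading order in $L$, a subexponential population therefore gains nothing, however long it is run. Since $v_0\simeq s^2/4$, agreement with the Gaussian law at small $s$ does not reveal this error.

\subsection{The open Symmetric Exclusion Process}

Consider now any connected graph with $|E|$ edges and unit rates. Let $A$ be a linear combination of the currents from the reservoirs, and keep $\Omega$ fixed. This is the setting of~\cite{ABDS}. Here we can take $\gamma=\phi=\mu=0$ and make the cost explicit.

Every link is a plain exchange, and there are $L$ strands, each running from time $0$ to time $T$. Up to a scalar, $M_i$ either vanishes or is conjugate by a diagonal matrix to a two-state Markov generator. So $\ee^{tM_i}$ is a non-negative combination of the identity and of a rank-one matrix whose entries are bounded above and below. Consequently, a vector propagated from either end of a strand has two components of bounded ratio.

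Cutting a strand, or reconnecting two strands, thus changes $Z(\omega)$ by a factor bounded above and below. Inserting $\sigma^\pm$ multiplies it by at most a constant. Cutting all strands at one time shows that $\ln\ZZ$ is additive in $T$ up to $O(L)$, so that $|\ln\ZZ-T\psi_A|=O(L)$. We may therefore take
\[
 T=O(L/\eps),\qquad m=|E|\,T,\qquad P=O(1).
\]
With these pointwise bounds, Appendix~\ref{app:end} gives~\eqref{eq:wpi} with $C=O\big((m+\ln(1/\eta))^2\big)$.

A run has $J=O(m)$ stages of duration $\widetilde O(m^2)$, where the tilde hides logarithms. Up to the total variation error already counted, the law during stage $j$ is at most $\ee\,\nu_j$. By~\eqref{eq:tail}, a unit of time then costs $O(m^2)$ operations on average. By~\eqref{eq:err}, $\widetilde O(m^2)$ runs suffice. The total cost is
\begin{equation}
 \widetilde O(m^7).
\end{equation}
Slicing the same space-time volume gives $n\gtrsim m/dt$ variables, for which the general bound of~\cite{CL} is $\widetilde O(n^{13})$. Neither exponent has been optimised.

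\subsection{The Asymmetric Exclusion Process}

Take rates $p\ne q$ along and against oriented edges, on a graph where each site has equal in- and out-degree. Bias the total current so that both biased rates equal $\kappa=\sqrt{pq}$, which is the symmetry point of the fluctuation theorem. The one-site terms cancel, $z=1$, and
\begin{equation}\label{eq:xxz}
 -\WW/\kappa=\sum_{\rm edges}\big[(\mathsf D-\mathsf X)+(\Delta-1)\mathsf D\big],\qquad \Delta=\frac{p+q}{2\sqrt{pq}}>1 .
\end{equation}
The activity of the symmetric process at $s>0$ gives the same operator, with $\kappa=\ee^{-s}$ and $\Delta=\ee^s$.

\begin{theorem}\label{th:hard}
For every fixed $\Delta>1$, computing $\psi_A$ to within $\kappa$ for~\eqref{eq:xxz} at half filling on general connected graphs is NP-hard.
\end{theorem}

As for the Ising model at fixed magnetisation~\cite{CDKP}, we reduce from minimum bisection, which is NP-hard~\cite{GJS}. Take a graph with an even number $n$ of vertices and minimum bisection $b$. Replace each vertex by a clique of odd size $k\ge4n$. Join any two cliques by a $4$-cycle alternating between them, and by a second one if the vertices were adjacent, always on unused sites. All degrees are even, so a balanced orientation exists.

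Write~\eqref{eq:xxz} as $H_0+H_1$, where $H_0$ collects the edges inside cliques. Both parts are positive semidefinite, and $H_1\le h_1:=4(1+\Delta)n^2$. The kernel of $H_0$ is spanned by the configurations in which every clique is full or empty. On its complement, $H_0\ge g:=(\Delta-1)(k-1)$. The compression of $H_1$ to the kernel is diagonal, with least entry $E_0=\Delta(n^2+4b)\le h_1$.

A unit vector whose component outside the kernel has norm $y$ has energy at least
\[
 E_0+y^2(g-h_1)-2yh_1\ \ge\ E_0-\frac{h_1^2}{g-h_1}\qquad(g>h_1).
\]
For a suitable $k=O(n^4)$ we get $E_0-1\le-\psi_A/\kappa\le E_0$. The possible values of $E_0$ are more than $4$ apart, so an estimate within $\kappa$ determines $b$. This proves Theorem~\ref{th:hard}.

\section{Conclusions}

For exclusion processes with $\Delta\le1$, large deviation functions can be computed in polynomial time by a dynamics with no time step. Cloning has exponential cost already on the ring, and the threshold $\Delta=1$ cannot be raised on general graphs unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

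The guarantee covers fewer models than cloning can be applied to. It says nothing about the contact process or the current of the asymmetric process on a ring, the other two examples of~\cite{LT}. Our exponents are also large worst-case bounds, and the practical speed of the link dynamics remains to be measured.

\appendix

\section{Stable polynomials}\label{app:stable}

A real polynomial is \emph{stable} if it is zero, or has no root with all variables in the open upper half-plane. We use the following facts.
\begin{enumerate}
\item[(S1)] Products, derivatives, identification of variables and substitution of real values preserve stability~\cite{Wagner}.
\item[(S2)] The polynomial $a+bx+cy+dxy$ is stable if $bc\ge ad$. So is a quadratic form with non-negative coefficients and exactly one positive eigenvalue~\cite{Wagner,COSW}.
\item[(S3)] The homogenisation of a stable polynomial with non-negative coefficients is stable~\cite{BBL}. By (S1), so are its homogeneous parts.
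\item[(S4)] A non-zero homogeneous stable polynomial with non-negative coefficients is log-concave on the positive orthant~\cite{Garding}.
\end{enumerate}

A \emph{gate} is an operator on one or two sites. Its polynomial is the sum of its entries, each multiplied by a variable $x$ for every empty input and a variable $y$ for every occupied output. The initial and final vectors $\one$ give $1+y$ and $1+x$ on each site. The gate $U=\ee^{tM_i}$ gives $U_{01}+U_{00}x+U_{11}y+U_{10}xy$, which is stable because $\det U>0$.

For $\zeta>0$, the gate $1+\zeta K_c$ gives a quadratic form in four variables. Its matrix has zero diagonal and positive off-diagonal entries. Up to a common factor, the three products of complementary entries are $(1+\zeta)^2$, $1$ and $\zeta^2$. The determinant of such a matrix, with products $u,v,w$, is $u^2+v^2+w^2-2uv-2vw-2wu$, which vanishes here. A principal $3\times3$ block has zero trace and positive determinant, hence signature $(+,-,-)$. By interlacing the full signature is $(+,0,-,-)$, and the gate is stable.

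In a circuit of gates, each \emph{wire} carries a pair of variables: $y$ from the gate before it and $x$ from the gate after it. Consider a monomial in the product of all gate polynomials. If it contains exactly one variable of the pair, the two gates agree on the occupation. If it contains neither, $\sigma^+$ is inserted on the wire, and if it contains both, $\sigma^-$ is inserted. Summing over the occupation of a wire amounts to setting $x=y$ and taking the linear coefficient. By (S1), this preserves stability.

\section{The variational formula}\label{app:var}

The operator $H$ is similar to
\[
 \WW+\mu\Big(\sum_in_i-N\Big)+\gamma\sum_i\big(\ee^{\phi_i}\sigma_i^++\ee^{-\phi_i}\sigma_i^-\big).
\]
The entries of its exponential are positive combinations of exponentials of linear forms in $(\phi,\mu)$, so $\Lambda$ is convex. Setting $\gamma=0$ lowers off-diagonal entries, so $\Lambda\ge\psi_A$.

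\emph{Choice of $\mu$.} For a closed system, write $\ee^{t\WW}$ as a limit of products of the gates above. Replace each initial factor $1+y$ by $\xi+y$ and sum over all wires. It follows that $\sum_{N'}\xi^{L-N'}\langle\one|\ee^{t\WW}|\one\rangle_{N'}$ has only real roots. By Newton's inequalities its coefficients are log-concave, so the sector eigenvalues $\psi_{N'}$ are concave in $N'$ (see also~\cite{Wei} on sector growth rates). Fix $\mu=\psi_{N-1}-\psi_N$, which satisfies $|\mu|\le2\|\WW\|$. Then at $\gamma=0$ the largest eigenvalue of $H$ is $\psi_N=\psi_A$. For an open system this holds with $\mu=0$.

\emph{Location of the minimum.} We have $\Lambda(0,\mu)\le R_0$, and $H+R_0$ is non-negative for every $\phi$. The spectral radius of a non-negative matrix is at least the geometric mean of its entries along any cycle. Suppose $\Lambda(\phi,\mu)\le\Lambda(0,\mu)$. The cycle $\emptyset\to\{i\}\to\{j\}\to\emptyset$ gives $\gamma^2w_{ij}\ee^{\phi_i-\phi_j}\le(2R_0)^3$. At a reservoir, the cycle $\emptyset\to\{i\}\to\emptyset$ gives $\gamma\,\ee^{|\phi_i|}/\Omega\le(2R_0)^2$. In a closed system $\Lambda$ is unchanged when a constant is added to $\phi$. So $F(\gamma)=\min_\phi\Lambda$ is attained in $\mathcal P$, and is continuous for $\gamma>0$.

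\emph{Value of the minimum.} Let $\langle O\rangle$ be the matrix element of $O$ between the left and right Perron vectors of $H$, normalised by $\langle1\rangle=1$. Write $\langle\one|\ee^{tH}\ee^{tH}|\one\rangle$ as a limit of circuits. Sum over all wires except the middle one on site $i$, where we set $x=y$. The resulting quadratic is stable. Passing to the limit and letting $t\to\infty$, we find that $\langle\sigma_i^+\rangle+x+\langle\sigma_i^-\rangle x^2$ has non-negative discriminant:
\[
 \langle\sigma_i^+\rangle\langle\sigma_i^-\rangle\le1/4 .
\]
At a minimiser, $\partial_{\phi_i}\Lambda=\gamma(\langle\sigma_i^+\rangle-\langle\sigma_i^-\rangle)=0$. Both averages are then at most $1/2$, and $\partial_\gamma\Lambda\le L$. The upper right derivative of $F$ is therefore at most $L$. Also $F(\gamma)\le\Lambda(0,\mu)\to\psi_A$ as $\gamma\to0$. Hence $F(\gamma)\le\psi_A+\gamma L$, which proves~\eqref{eq:var}.

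\section{Relaxation of the link dynamics}\label{app:mix}

We hide the links among many inactive ones. Once their union is given, the problem is finite and an inequality of~\cite{CL} applies. We also show that the union reveals little about which links are active. This conditioning is a continuum form of the field dynamics of~\cite{CFYZ}, and it is used only in the proof. All bounds hold uniformly in $\beta\le1$.

\subsection{Insertions}\label{app:ins}

Inequalities between vectors or matrices are entrywise in this appendix. Let $v_t=\ee^{tH}\one$. Since $H\one\le R\one$, we have $(H+R)v_t\le2Rv_t$. The matrix $H+R$ is non-negative, with an entry at least $\gamma$ for each single flip. So one flip changes $v_t(\C)$ by a factor at most $2R^2$. The same argument applies to the Perron vector, and comparing that vector with $\one$ gives the second part of~\eqref{eq:two}.

If $O$ is any $\sigma_i^\pm$ or $K_c$, it follows that $Ov_t\le Pv_t$ with $P=4R^5$. Using this from right to left,
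\begin{equation}\label{eq:ins}
 \langle\one|\ee^{t_0H}O_1\ee^{t_1H}\cdots O_k\ee^{t_kH}|\one\rangle\le P^k\ZZ\qquad\Big(\sum_l t_l=T\Big).
\end{equation}
In particular the correlation functions of $\nu$ obey
\begin{equation}\label{eq:rho}
 \rho(\xi):=\frac1\ZZ\int Z(\omega\cup\xi)\,d\omega\le P^{|\xi|} .
\end{equation}
The case $|\xi|=1$ gives the first part of~\eqref{eq:two}. Counting the subsets of $\omega$ gives
\begin{equation}\label{eq:tail}
 \nu\big[2^{|\omega|}\big]=\int\rho(\xi)\,d\xi\le\ee^{Pm}.
\end{equation}

\subsection{A discrete inequality}

The next statement is a limiting form of the Poincar\'e inequality of Chen and Liu~\cite{CL}. We include a proof, by their Bochner method. Let $2n$ variables be grouped in $n$ pairs. For a set $S$ of variables, let $d(S)$ be the number of complete pairs in $S$.

\begin{lemma}
Let $f=\sum_{|B|=n}f(B)\prod_{x\in B}x$ be stable, with $f(B)\ge0$. For every real function $G$ of sets,
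\[
 \min_c\sum_{B:\,d(B)=0}f(B)\,[G(B)-c]^2\le\sum_B\ \sum_{x\in B:\ d(B-x)=0}f(B)\,[G(B)-G(B-x)]^2 .
\]
\end{lemma}

\begin{proof}
For $0<\theta,\lambda<1$, put $w(S)=\partial^Sf(\theta,\dots,\theta)$ and $\pi(S)=w(S)\lambda^{d(S)}$. Consider the chain which adds $x$ at rate $w(S+x)/w(S)$. It removes $x$ at rate $1/\lambda$ if the partner of $x$ is present, and at rate $1$ otherwise. It is irreducible on the support of $\pi$ and reversible, with Dirichlet form
\[
 \mathcal D=\sum_S\sum_{x\in S}w(S)\lambda^{d(S-x)}[G(S)-G(S-x)]^2 .
\]
Write its generator applied to $G$ as $U_++U_-$, separating additions from removals. By (S1) and (S4), $\partial^Sf$ is log-concave, so
\[
 w(S)\,U_+(S)^2\ge\sum_{x\ne y}w(S+x+y)\,[G(S+x)-G(S)]\,[G(S+y)-G(S)] .
\]
Insert this in $\sum\pi\,(U_++U_-)^2$ and expand. In $2U_+U_-$ the added and removed variables are necessarily distinct. Group the terms involving two distinct variables by the square $S,\,S+x,\,S+y,\,S+x+y$ to which they belong. Call $G_0,G_x,G_y,G_{xy}$ the values of $G$ there, and let $W=w(S+x+y)\lambda^{d(S)}$. Each square contributes
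\[
 2W(G_0+G_{xy}-G_x-G_y)^2,
\]
plus $2W(\lambda^{-1}-1)(G_x-G_{xy})(G_y-G_{xy})$ if $x$ and $y$ are partners.

The remaining terms are the diagonal terms of $U_-^2$. They give $\mathcal D$, plus $W(\lambda^{-1}-1)[(G_x-G_{xy})^2+(G_y-G_{xy})^2]$ for each square of partners. The two extra terms add up to $W(\lambda^{-1}-1)(G_x+G_y-2G_{xy})^2\ge0$.

Thus $\sum\pi\,(U_++U_-)^2\ge\mathcal D$. Applied to eigenfunctions, this shows that the spectral gap is at least $1$, that is, $\min_c\sum\pi\,(G-c)^2\le\mathcal D$. On the left keep only the sets of size $n$ with $d=0$, and let $\theta,\lambda\to0$.
\end{proof}

\subsection{Inactive links}

Fix $k\ge2Pm+\log_2(2/\eta)$, so that $\nu(|\omega|>k)\le\eta/2$ by~\eqref{eq:tail}, and let $\zeta=1/(Pk)$. Draw $\omega$ from $\nu$. Add an independent Poisson process of inactive links with intensity $da/\zeta$, and call the union $\Xi$. Given $\Xi$, the set $\omega\subset\Xi$ has probability
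\[
 \zeta^{|\omega|}Z(\omega)/\Phi(\Xi),\qquad \Phi(\Xi)=\sum_{\omega\subset\Xi}\zeta^{|\omega|}Z(\omega).
\]
The law of $\Xi$ has density $\Phi/\ZZ$ with respect to the Poisson law, whose expectation we write $\E_0$.

Draw $\omega$ and $\omega'$ independently given $\Xi$. We use the Mecke formula
\[
 \E_0\sum_{\xi\subset\Xi}\zeta^{|\xi|}F(\xi,\Xi)=\int d\xi\ \E_0F(\xi,\Xi\cup\xi).
\]
On the event that $\omega$ and $\omega'$ are disjoint, it shows that their law has density $\ZZ\,\E_0[1/\Phi(\Xi\cup\omega\cup\omega')]$ with respect to $\nu\otimes\nu$. With~\eqref{eq:rho}, it also gives
\[
 \E_0\Phi(\Xi\cup\xi)=\ZZ\sum_{\xi'\subset\xi}\zeta^{|\xi'|}\rho(\xi')\le\ZZ\,(1+1/k)^{|\xi|}.
\]
By Jensen's inequality the density is at least $\ee^{-2}$ when $|\omega|,|\omega'|\le k$. Writing both variances as $\frac12\E[g(\omega)-g(\omega')]^2$, we obtain
\begin{equation}\label{eq:cond}
 \Var_\nu g\le\ee^2\,\E\Var(g\,|\,\Xi)+\eta/2 .
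\end{equation}

\subsection{The variance at fixed $\Xi$}

Build a circuit with a gate $1+\zeta K_c$ at each link of $\Xi$, gates $\ee^{tM_i}$ on the intervals between links, and the two boundary vectors. Let $n$ be the number of wires, and $f$ the part of degree $n$ of the product of the gate polynomials. It is stable by Appendix~\ref{app:stable}.

Expanding each $1+\zeta K_c$ gives $f(B)=\sum_{\omega\subset\Xi}\zeta^{|\omega|}f_\omega(B)$, which defines a law of $\omega$ given $B$. Under this law the links are active independently, each with a probability that depends only on the two variables that $B$ takes from its gate. For a set $B-x$ we use the same rule, and declare inactive a link left with one variable. Let $G$ be the resulting expectation of $g$.

If $x$ does not belong to a link, then $G(B-x)=G(B)$. If it belongs to the link $a$, then
\[
 [G(B)-G(B-x)]^2=\big(\E[1_{a\in\omega}\nabla_ag\,|\,B]\big)^2\le\E[1_{a\in\omega}(\nabla_ag)^2\,|\,B].
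\]
By independence and the Efron--Stein inequality, $\Var(g\,|\,B)\le\E[\sum_{a\in\omega}(\nabla_ag)^2\,|\,B]$.

The sets with $d(B)=0$ are the consistent histories, and their weights $f_\omega(B)$ add up to $Z(\omega)$. A set with $d(B)=1$ has one complete pair, on a wire $v$, and one empty pair, on a wire $u$. For given $u,v$ these weights add up to $Z_{uv}(\omega)$, defined as $Z(\omega)$ with $\sigma^+$ inserted at $u$ and $\sigma^-$ at $v$.

Decompose $\Var(g\,|\,\Xi)$ by conditioning on $B$, apply the Lemma, and average over the inactive links. This gives
\begin{align}
 \E\Var(g\,|\,\Xi)&\le\int\nu(d\omega)\sum_{a\in\omega}\Gamma(\omega,a)\,(\nabla_ag)^2,\label{eq:Gamma}\\
 \Gamma(\omega,a)&=3+\sum_{v\in a}\Big[\sum_{u\ne v}\frac{Z_{uv}(\omega)}{Z(\omega)}+\frac1\zeta\int db\sum_{u\in b}\frac{Z_{uv}(\omega)}{Z(\omega)}\Big].\nonumber
\end{align}
Here $v\in a$ runs over the four wires of $a$. The first sum over $u$ covers the wires of the links of $\omega$ and the $2L$ boundary wires. The second covers the wires of an inactive link $b$. The constant $3$ counts the Efron--Stein term and the two variables that a consistent history takes from $a$.

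\subsection{Proof of~\eqref{eq:wpi}}\label{app:end}

Let $\delta\le1/R$. Call a term of $\Gamma$ \emph{bad} if the time of one of its links (those of $\omega$, and $b$ if present) lies within $\delta$ of another such time, of $0$ or of $T$. Call it \emph{good} otherwise.

In a good term, $|\omega|\le T/\delta$, and the wires $u$ and $v$ adjoin disjoint intervals of length $\delta/2$ with no active link. All entries of $\ee^{\delta M_i/2}$ lie in $[\gamma\delta/4,2]$. Multiplying this matrix on either side by $\sigma^\pm$ therefore raises each entry by a factor at most $8/(\gamma\delta)$. The same argument absorbs $K_c$ into the two intervals preceding it. Hence
\[
 \frac{Z_{uv}(\omega)}{Z(\omega)}\le\Big(\frac8{\gamma\delta}\Big)^2,\qquad
 \frac{Z(\omega)}{Z(\omega-a)}\le R\Big(\frac8{\gamma\delta}\Big)^2 .
\]
The good terms thus contribute at most $(R/\delta)^{O(1)}\zeta^{-1}\mathcal E(g)$ to~\eqref{eq:Gamma}.

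In the bad terms, use $(\nabla_ag)^2\le1$ and bound the indicator of being bad by the number of close pairs of times. By the definition of $d\omega$, each sum over links of $\omega$ becomes an integral. We obtain a bounded number of integrals over at most four links: $a$, the link carrying $u$, and the close pair, some of which may coincide. Once the other links are integrated out, each integrand is of the form~\eqref{eq:ins} divided by $\ZZ$, with at most six insertions. It is therefore at most $P^6$. One time variable is confined to a set of length at most $2\delta$. So the bad terms contribute at most $R^{O(1)}\delta/\zeta$.

Take the smallest admissible $k$ and $\delta=\eta\zeta R^{-c}$, with $c$ a large absolute constant. Together with~\eqref{eq:cond}, this proves~\eqref{eq:wpi}.

For the open symmetric process with $\gamma=0$, the pointwise bounds of section~\ref{sec:ex} give~\eqref{eq:rho} with $P=O(1)$. They also give acceptance probabilities bounded below and $\Gamma=O(|\omega|+mk)$. Take $k$ a large enough multiple of $m+\ln(1/\eta)$. By~\eqref{eq:tail}, the sets with $|\omega|>k$ contribute at most $\ee^{-2}\eta/2$ to~\eqref{eq:Gamma}. The others contribute $O(k^2)\,\mathcal E(g)$, as claimed.

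\section{The error of cloning}\label{app:clone}

Below, $c$ denotes constants depending only on $s$ and $c_0$, and $o(1)$ refers to $L\to\infty$. We have $0\le V\le cL$, one jump changes $V$ by at most $c$, and the total jump rate of a clone is at most $cL$. Let $\ell=\max_\alpha V(\C_\alpha)-\overline V$ be the lead of the best clone.

\emph{The lead is $o(L)$ on average.} Fix $\eps,\tau\in(0,1)$. Suppose that $\ell\ge\eps L$ at time $0$, the best clone having $V=v$. Let $\theta$ be the first time at which $\overline V>v-\eps L/2$. Put
\[
 w=\min\{1,\ee^{a(V-v)}\},\qquad Y=\sum_\alpha w(\C_\alpha)\le\NN,
\]
so that $Y\ge1$ initially. For $a$ a small multiple of $\eps$, we have $\LL w\ge-caLw\ge-\eps Lw/8$. Before $\theta$, distinguishing whether $V\ge v-\eps L/4$ or not,
\[
 (V-\overline V)w\ge\eps Lw/4-cL\,\ee^{-a\eps L/4}.
\]
Since $\ln\NN=o(L)$, condition (i) gives $\GG Y\ge\eps LY/8-o(1)$. By (ii), the jumps of $Y$ are bounded, and their squares weighted by their rates sum to at most $cLY$. For a large constant $y_0=y_0(\eps)$ and $U=Y/(y_0+Y)$, Taylor's formula then gives, before $\theta$,
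\[
 \GG\ln(y_0+Y)\ge\eps LU/16-o(1),\qquad \GG U\ge-o(1).
\]
The first inequality implies
\[
 \E\int_0^{\tau\wedge\theta}U\,dt\le\frac{16\ln(1+\NN)}{\eps L}+o(1)=o(1).
\]
The second implies $\E[U_t;\,t<\theta]\ge(1+y_0)^{-1}-\mathbb P(\theta\le\tau)-o(1)$ for $t\le\tau$. Hence $\mathbb P(\theta\le\tau)\ge(1+y_0)^{-1}-o(1)$. With at least this probability, $X=\overline V/L$ rises by $\eps/2$ within a time $\tau$.

Such rises cannot be frequent. The process $X$ is non-negative and bounded, and $\GG X\ge\overline{\LL V}/L\ge-c$ by (i). For its values $X_0,\dots,X_r$ at increasing stopping times in $[0,t]$,
\[
 \sum_j\E(X_{j+1}-X_j)^2=\E(X_r^2-X_0^2)-2\sum_j\E\,X_j(X_{j+1}-X_j)\le c\,(1+t).
\]
Apply this to a grid of spacing $\tau$, refined by the time $\theta$ in each cell where it occurs, and average over the origin of the grid. For large $L$, the long-time fraction of time with $\ell\ge\eps L$ has mean at most $c\tau(1+y_0)/\eps^2$. Letting $\tau\to0$ and then $\eps\to0$, we find that the time average of $\E\,\ell$ is $o(L)$.

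\emph{A small lead makes selection ineffective.} For any $\eps>0$ there is $t_0$ such that, for large $L$ and in every configuration,
\begin{equation}\label{eq:oneblock}
 \frac1{t_0}\int_0^{t_0}\ee^{t\LL}V\,dt\le(v_0+\eps)L .
\end{equation}
Otherwise, average the offending laws over translations and over $[0,t_0]$, and extract a limit with $t_0,L\to\infty$. This gives a stationary, translation-invariant law of the exclusion process on $\mathbb Z$ with $\mathbb P(n_0=1,n_1=0)>1/4$. But every such law is a mixture of Bernoulli product measures~\cite{Liggett}, for which this probability is at most $1/4$.

Let $u=\int_0^{t_0}(1-t/t_0)\,\ee^{t\LL}V\,dt$. Integration by parts and~\eqref{eq:oneblock} give $\LL u\le(v_0+\eps)L-V$. Under the basic coupling of two exclusion processes the number of discrepancies cannot grow, so one jump changes $u$ by at most $ct_0$.

For $0<b<1$, write $[f]=\overline{f\ee^{bu}}\big/\,\overline{\ee^{bu}}$. The concavity of the logarithm and (i) give
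\begin{align*}
 \GG\ln\overline{\ee^{bu}}&\le b\,[\LL u]+c_\eps b^2L+[V]-\overline V\\
 &\le b\big((v_0+\eps)L-\overline V\big)+c_\eps b^2L+(1-b)\big([V]-\overline V\big).
\end{align*}
The last term is at most $\ell$, and the expectation of the left side has zero time average. Therefore $\psi^{\rm cl}/L\le v_0+\eps+c_\eps b+o(1)/b$. Letting $L\to\infty$, then $b\to0$, then $\eps\to0$ proves the first inequality of Theorem~\ref{th:clone}.

\emph{The true value is larger.} By the Feynman--Kac formula, $\psi_Q$ is the growth rate of $\E\exp\int V\,dt$ under $\LL$. By Jensen's inequality, it is at least the stationary mean of $V$ under any other dynamics, minus the relative entropy rate of that dynamics.

Multiply by $\ee^{-\chi}$ the rate of every jump into a gap of length one. The entropy rate is at most $c\chi^2L$. The $N$ gaps between particles form a zero-range process, with stationary weight $\ee^{\chi n_{\rm cl}}$. There are $\binom Nj\binom{N-1}{j-1}$ gap sequences with $n_{\rm cl}=j$, so by Stirling's formula $n_{\rm cl}/N$ concentrates at $(1+\ee^{-\chi/2})^{-1}$. Hence
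\[
 \liminf_{L\to\infty}\psi_Q/L\ge v_0(1+\chi/4)-c\chi^2,
\]
which exceeds $v_0$ for small $\chi>0$.

Finally, if the last assertion of Theorem~\ref{th:clone} failed for every $c>0$, one could extract a sequence with $\ln\NN=o(L)$ and error $o(L)$. This contradicts the two inequalities just proved.

\end{document}
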